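\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathrm W}
\newcommand{\B}{\mathrm B}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\KR}[1]{\|#1\|_{\mathrm{KR}}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\newtheorem*{informal}{Informal main results}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\title{Exact minimax rates for score-based generative models\\ without shape constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that a single constrained $\tanh$ network, trained by weighted denoising score matching, generates a distribution within expected $1$-Wasserstein distance $Cn^{-(\beta+1)/(2\beta+d)}$ of the target when $d\ge3$. There is no logarithmic factor, and the constant is the same for all deterministic and stochastic samplers. The target density only needs to be $\beta$-H\"older, with a moment of order larger than $d+d(d-2)/(\beta+1)$, and this threshold cannot be lowered. We also obtain the exact minimax rates in dimensions one and two, in total variation, and on unknown submanifolds. No lower bound on the density is assumed anywhere.
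\end{abstract}

\section{Overview}
\subsection{Score-based generation}

Let $X^{(1)},\dots,X^{(n)}$ be independent draws from an unknown distribution $p^\star$ on $\R^d$. A score-based generative model (SGM) produces new draws by learning to undo the Ornstein--Uhlenbeck process $\mathrm dX_t=-X_t\dd t+\sqrt2\dd B_t$. (Other diffusion coefficients reduce to this one by a dilation.) Let $\varphi$ be the standard Gaussian density and $Z\sim\varphi$. If $X_0\sim\mu$, then $X_t$ has the law of $e^{-t}X_0+\sigma_tZ$, where $\sigma_t^2=1-e^{-2t}$. We denote its density by $P_t\mu$.

Given a vector field $s$, a horizon $T$ and a bounded measurable schedule $b\ge0$, the sampler returns $\widehat X_T$, where
\begin{equation}\label{eq:sampler}
\mathrm d\widehat X_t=\bigl[\widehat X_t+(1+b_t^2)s(T-t,\widehat X_t)\bigr]\dd t+\sqrt2\,b_t\dd B_t,\qquad \widehat X_0\sim\varphi .
\end{equation}
The choice $b=0$ is the probability flow ODE, and $b=1$ is the usual stochastic sampler. The field $s$ stands in for the score $\nabla\log P_tp^\star$. It is fitted by minimizing the denoising score matching loss \cite{Vincent} with a weight $w\ge0$:
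\begin{equation}\label{eq:loss}
\mathcal L_n(s)=\frac1n\sum_{i=1}^n\int_0^T\E_Z\Bigl[w(t,X_t^{(i)})\,\bigl|s(t,X_t^{(i)})+Z/\sigma_t\bigr|^2\Bigr]\dd t,\qquad X_t^{(i)}=e^{-t}X^{(i)}+\sigma_tZ .
\end{equation}

\subsection{Convergence rates}
\subsubsection{Prior works}

Our starting point is the theorem of St\'ephanovitch, Aamari and Levrard \cite{SAL}. For $d\ge3$, all $\beta>0$ and all bounded $b$, it gives the $\W_1$ rate $n^{-(\beta+1)/(2\beta+d)}$ up to powers of $\log n$. The target must be a H\"older perturbation of a strongly log-concave density with controlled decay. The estimator uses polynomially many one-sided Lipschitz networks. The other results closest to ours fall into three groups.

\begin{itemize}
\item \emph{Densities bounded below.} Oko, Akiyama and Suzuki \cite{Oko} proved nearly minimax rates for neural networks on a cube. Dou, Kotekal, Xu and Zhou \cite{Dou} removed the logarithms on a cube, with a kernel score estimator and the stochastic sampler; their $\W_1$ result is for $\beta\ge1$. Miyatake \cite{Miy} obtained the minimax Kullback--Leibler rate on the torus with a Fourier family.
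\item \emph{No lower bound.} For subGaussian targets and $\beta\le2$, kernel score estimators are minimax in total variation up to logarithms, with the stochastic \cite{Zhang} and the deterministic \cite{Cai} sampler. The Wasserstein bounds of \cite{CBB} exploit low intrinsic dimension rather than smoothness.
\item \emph{Submanifolds.} In intrinsic dimension $k$, the rate $n^{-(\beta+1)/(2\beta+k)}$ is reached up to logarithms or $n^\delta$ in \cite{TY,ADR,Fu}, for densities bounded below. Bonis, Pham Ngoc and Tran \cite{Bonis} reach it up to logarithms by constraining the derivatives of the score. Outside diffusion models, Divol \cite{Divol} gives sharp rates for densities bounded below.
\end{itemize}
A very recent preprint \cite{Ana} studies rates for the noise-prediction form of \eqref{eq:loss}; we have not compared its statements with ours in detail. Finally, the minimax bounds of Niles-Weed and Berthet \cite{NWB} leave a logarithmic gap when $d=2$.

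\subsubsection{Main contribution}

Set
\[
r_n=n^{-1/2}\ \ (d=1),\qquad r_n=\sqrt{\log n/n}\ \ (d=2),\qquad r_n=n^{-\frac{\beta+1}{2\beta+d}}\ \ (d\ge3).
\]

\begin{informal}
Let $\beta>0$. Minimize \eqref{eq:loss} over the class of $\tanh$ networks of Section~\ref{sec:estimator}, and let $\widehat p$ be the law generated by \eqref{eq:sampler} with any schedule $b$.
\begin{itemize}
\item (Theorem~\ref{thm:A}) For every $\beta$-H\"older density with enough moments, $\E\W_1(p^\star,\widehat p)\le Cr_n$ and $\E\|p^\star-\widehat p\|_1\le Cn^{-\beta/(2\beta+d)}$.
\item (Theorem~\ref{thm:B}) For every $\beta$-H\"older density on an unknown closed $(\beta+1)$-H\"older submanifold of dimension $k\ge3$, $\E\W_1(p^\star,\widehat p)\le Cn^{-(\beta+1)/(2\beta+k)}$.
\item (Theorem~\ref{thm:C}) All these rates are minimax up to constants. For $d\ge3$, the moment thresholds are optimal.
\end{itemize}
\end{informal}

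\subsubsection{Comments}

\paragraph{What is gained.}
Theorem~\ref{thm:A} covers the model of \cite{SAL}. It removes the logarithms, the shape constraint, the restriction $d\ge3$, the early stopping and the need for several networks. Compared with \cite{Dou}, it allows vanishing densities, unbounded supports and every sampler. Compared with \cite{Zhang,Cai}, it allows $\beta>2$ and polynomial tails, and has no logarithm. Theorem~\ref{thm:B} removes both the logarithms and the density lower bound on manifolds, and includes the ODE sampler. We know of no earlier proof that the factor $\sqrt{\log n}$ is necessary for smooth densities in the plane.

\paragraph{Method and its origins.}
We replace the one-sided Lipschitz constraint by two others: the network almost solves the Fokker--Planck equation, and its initial condition is regular. Some change is unavoidable. With $b=0$, the class of \cite{SAL} generates uniformly Lipschitz images of $\varphi$. These laws and their limits satisfy a Poincar\'e inequality, so they cannot approach a target made of two separated bumps.

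Fokker--Planck regularization of score networks is due to Lai et al.~\cite{Lai}, and Deveney et al.~\cite{Dev} showed that the residual controls the gap between ODE and SDE samplers. Under this constraint, the loss controls relative entropies at all noise levels. This is a localized form of de Bruijn's identity, whose role in score matching is explained in \cite{Lyu,KG}. Spatial weights in score matching appear in \cite{Hyv}. Combining a multiscale fit with a smoothness constraint through an interpolation inequality is an idea of Nemirovski \cite{Nem}. Interpolation inequalities on submanifolds, with logarithmic losses, were proved in \cite{Ste}. Our proof never bounds the error on the true score and uses no covering number of the network class.

\paragraph{What is not.}
Our estimator differs from that of \cite{SAL} in its constraints and in the weight $w$, and we prove nothing about unconstrained networks. As in \cite{SAL}, the constraints are global, and optimization and discretization are idealized. The required width is polynomial in $n$, with an exponent that we do not optimize. Unlike \cite{ADR,Fu}, we do not track the dependence on the ambient dimension.

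\subsection{Organisation}
Section~\ref{sec:frame} defines the models and the estimator. Section~\ref{sec:two} shows that the estimator is accurate after Gaussian smoothing at every scale, and Section~\ref{sec:unsmooth} removes the smoothing. The theorems are in Section~\ref{sec:final}. The more technical proofs are in the appendices.

\section{Statistical framework}\label{sec:frame}
\subsection{Notation}

We write $\jp x=(1+|x|^2)^{1/2}$, and $\B(x,r)$ for an open ball. The operator $G_h$ is convolution with the law of $hZ$. The forward generator is $L=\Delta-x\cdot\nabla$, its adjoint for Lebesgue measure is $L^*$, and $\mathsf k_t(y,\cdot)=P_t\delta_y$. For a signed measure $\nu$ of mass zero, $\KR\nu$ is the supremum of $\int\phi\dd\nu$ over $1$-Lipschitz $\phi$, so that $\W_1(\mu,\mu')=\KR{\mu-\mu'}$.

The ball $\mathcal H^\beta_K$ consists of the functions whose derivatives of order at most $\lceil\beta\rceil-1$ are bounded by $K$, those of top order being $(\beta+1-\lceil\beta\rceil)$-H\"older with constant $K$. Constants $c,C>0$ depend on the fixed parameters of the model and the estimator, never on $n$, $p^\star$ or $b$. Throughout, $n$ is larger than such a constant.

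\subsection{Model setup}

\begin{definition}[Euclidean model]
$\mathcal P^{\beta,\kappa}_K$ is the set of probability densities $p\in\mathcal H^\beta_K(\R^d)$ with $\int\jp x^\kappa p\le K$.
\end{definition}

The densities of \cite{SAL} are uniformly $\beta$-H\"older and subGaussian (see Section~2.2 there). They therefore lie in this model for every $\kappa$, after enlarging $K$. The index $\iota=0$ will refer to total variation and $\iota=1$ to $\W_1$. The moment thresholds are
\[
\kappa_\iota=d+\frac{d(d-2\iota)}{\beta+\iota}\quad(d\ge3),\qquad\kappa_0=\kappa_1=\frac{36}{\beta\wedge1}\quad(d\le2).
\]
In all cases $\kappa_0\ge\kappa_1>3$.

\begin{definition}[Manifold model]
$\mathcal M^{\beta,k}_K$ is the set of probability measures $\mu$ supported in $\B(0,K)$ with the following property. For each $z\in\operatorname{supp}\mu$ there are a $k$-dimensional subspace $\mathsf T$, a map $g\in\mathcal H_K^{\beta+1}(\mathsf T,\mathsf T^\perp)$ with $g(0)=0$ and $\nabla g(0)=0$, and a nonnegative $f\in\mathcal H^\beta_K(\mathsf T)$, such that $\mu$ agrees on $\B(z,1/K)$ with the image of $f(u)\dd u$ under $u\mapsto z+u+g(u)$.
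\end{definition}

Such a support is covered by $Ch^{-k}$ balls of radius $h$, for every $h\le1$. We treat two cases together, with $K\ge1$, a parameter $\epsilon\in(0,1/8]$ and an exponent $\lambda$.
\begin{itemize}
\item[(E)] $p^\star\in\mathcal P_K^{\beta,\kappa}$ with $\kappa>\kappa_1$. Put $k=d$. Put $\lambda=d+\epsilon$ if $d\ge3$, and $\lambda=9$ if $d\le2$.
\item[(M)] $p^\star\in\mathcal M_K^{\beta,k}$ with $3\le k\le d$. Put $\lambda=0$.
\end{itemize}
In case (E) we take $\epsilon$ so small that $a:=(\kappa-\lambda)/2$ is positive and
\begin{equation}\label{eq:eps}
a(\beta+\iota)>d\,(d/2-\iota+\epsilon)\qquad\text{for each $\iota\in\{0,1\}$ with }\kappa>\kappa_\iota .
\end{equation}
The definition of $\kappa_\iota$ makes this possible.

\subsection{The estimator}\label{sec:estimator}

\paragraph{Networks.}
Let $T=2\log n$. Let $\mathcal N$ be any set of feedforward $\tanh$ networks $U:\R^{1+d}\to\R$, each with at least one hidden layer, that contains all those with three hidden layers of width at most $n^{C_\star}$. No upper bound on depth, width or weights is needed. Every such $U$ is bounded, with bounded derivatives of all orders. Define
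\[
q^U_t=\varphi\,e^{U(t,\cdot)},\qquad s_U=\nabla\log q_t^U=-x+\nabla U,\qquad\mathcal RU=\partial_tU-LU-|\nabla U|^2 .
\]
Since $L^*(\varphi v)=\varphi Lv$, we have $\partial_tq^U=L^*q^U+q^U\mathcal RU$. The candidate class is
\begin{equation}\label{eq:class}
\mathcal U=\bigl\{U\in\mathcal N:\ |\mathcal RU|\le n^{-2}\text{ on }[0,T]\times\R^d,\ \ q_0^U\in\mathcal Q\bigr\}.
\end{equation}
In case (E), $\mathcal Q=\mathcal P^{\beta,\kappa}_{K'}$. In case (M), $\mathcal Q$ is the set of probability densities within $\W_2$ distance $1/n$ of an element of $\mathcal M_K^{\beta,k}$. In both cases the elements of $\mathcal Q$ have uniformly bounded second moments. The constants $C_\star$ and $K'$ are any that are large enough for Lemma~\ref{lem:approx}.

\paragraph{Weights.}
Put $h_j=2^{-j}$, $t_j=\frac12\log(1+h_j^2)$, $J=\lceil\log_2n\rceil$ and $j_n=\lceil\log_2 (n)/(2\beta+k)\rceil$. For $|j|\le J$ let
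\[
\pi_j=4^{-\epsilon|j-j_n|}+\mathbf 1_{d\le2}\bigl(4^{-\epsilon|j|}+J^{-1}\bigr),\qquad w_j=\pi_j(1\wedge h_j)^k .
\]
Note that $\sum_j\pi_j\le C$ and $t_j\le T$. With $A=\sup_xL\jp x^\lambda\in[0,\infty)$, the weight in \eqref{eq:loss} is
\[
w(t,x)=\rho(t,x)\sum_{|j|\le J}w_j\mathbf 1_{t\ge t_j},\qquad\rho(t,x)=\Bigl(1+\frac A{1+t}+\frac{\jp x^\lambda}{(1+t)^2}\Bigr)^{-1}.
\]
In case (M), which for $k=d$ covers compactly supported densities, $w$ depends on time only. The function $V=1/\rho$ satisfies $-CV\le(\partial_t+L)V\le0$ and $|\nabla V|\le CV$. Since $(\partial_t+L)\rho=-V^{-2}(\partial_t+L)V+2V^{-3}|\nabla V|^2$, we get
\begin{equation}\label{eq:rho}
0\le(\partial_t+L)\rho\le C\rho,\qquad c\jp x^{-\lambda}\le\rho\le1\wedge(1+t)^2\jp x^{-\lambda}.
\end{equation}

\paragraph{Training and sampling.}
Let $\widehat U\in\mathcal U$ be any measurable choice with $\mathcal L_n(s_{\widehat U})\le\inf_{U\in\mathcal U}\mathcal L_n(s_U)+1/n$. The estimator $\widehat p$ is the law of $\widehat X_T$ in \eqref{eq:sampler} with $s=s_{\widehat U}$. We also write $\widehat q=q_0^{\widehat U}$.

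\section{A two-step analysis under the Fokker--Planck constraint}\label{sec:two}
\subsection{Stability of the samplers}

The first step says that all samplers return almost the same law, however large the Lipschitz constant of the network.

\begin{proposition}[Stability]\label{prop:stab}
Let $U\in\mathcal U$ and $q=q^U$.
\begin{enumerate}
\item[(i)] $|\log(q_t/P_tq_0)|\le T/n^2$ for $0\le t\le T$.
\item[(ii)] For every schedule $b$, the law $p$ generated by \eqref{eq:sampler} with $s=s_U$ satisfies $\int\jp x|p-q_0|\le C/n$.
\end{enumerate}
\end{proposition}

See Appendix~\ref{app:stab} for the proof. We record two bounds for later use. For $t\ge1$, a direct expansion gives $\log(\mathsf k_t(y,x)/\varphi(x))\ge-Ce^{-t}(|x|^2+|y|^2)$. By Jensen's inequality, for $\mu\in\mathcal Q\cup\{p^\star\}$,
\begin{equation}\label{eq:jensen}
P_t\mu(x)\ge\varphi(x)\exp\bigl(-Ce^{-t}\jp x^2\bigr),\qquad t\ge1 .
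\end{equation}
Next let $\Phi(u,v)=u\log(u/v)-u+v$, so that $(\sqrt u-\sqrt v)^2\le\Phi(u,v)\le(u-v)^2/v$. Part (i), the joint convexity of relative entropy and its value for two Gaussians give, for every probability measure $\mu$ and $U\in\mathcal U$,
\begin{equation}\label{eq:klw}
\int\Phi(P_t\mu,q^U_t)\le\frac{\W_2^2(\mu,q^U_0)}{2(e^{2t}-1)}+\frac{CT}{n^2},\qquad0<t\le T.
\end{equation}

\subsection{A multiscale oracle bound for score matching}

The second step needs one good element of $\mathcal U$, which is built in Appendix~\ref{app:approx}.

\begin{lemma}[A feasible network]\label{lem:approx}
If $C_\star$ and $K'$ are large enough constants, there is a deterministic $\bar U\in\mathcal U$ with $\W_2(q_0^{\bar U},p^\star)\le n^{-2}$.
\end{lemma}

We measure the error at scale $h_j$ by a weighted Hellinger distance:
\[
H_j^2=\int\Bigl\langle\frac x{1\vee h_j}\Bigr\rangle^{-\lambda}\Bigl(\sqrt{G_{h_j}\widehat q}-\sqrt{G_{h_j}p^\star}\Bigr)^2\dd x .
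\]

\begin{proposition}[Oracle bound]\label{prop:oracle}
In both cases, $\sum_{|j|\le J}w_j\,\E H_j^2\le C/n$.
\end{proposition}

\begin{proof}
Let $\mu_n$ be the empirical measure, $f_t=P_t\mu_n$ and $p_t=P_tp^\star$. When the starting point has law $\mu_n$, the conditional mean of $-Z/\sigma_t$ given the noisy point is $\nabla\log f_t$. Hence, up to a term independent of $U$,
\[
\mathcal L_n(s_U)=\sum_jw_j\mathcal I_j(U),\qquad\mathcal I_j(U)=\int_{t_j}^T\!\!\int\rho f_t\,|\nabla\log f_t-s_U|^2 .
\]

\textbf{Entropy identity.} Let $q=q^U$ and $\mathsf e^U_t=\Phi(f_t,q_t)\ge0$. Since $\Phi$ is homogeneous of degree one, the chain rule gives
\[
(\partial_t-L^*)\mathsf e^U=-f\,|\nabla\log(f/q)|^2+(q-f)\mathcal RU .
\]
Multiply by $\rho$ and integrate by parts; all terms have Gaussian decay, uniformly on $[t_j,T]$. For $U\in\mathcal U$ we obtain
\begin{equation}\label{eq:bruijn}
\mathcal I_j(U)=\int(\rho\,\mathsf e^U)_{t_j}-\int(\rho\,\mathsf e^U)_T+\int_{t_j}^T\!\!\int\mathsf e^U(\partial_t+L)\rho+O(T/n^2).
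\end{equation}
By \eqref{eq:klw}, $\int\mathsf e_T^U\le Cn^{-1}\int\jp x^2\dd\mu_n$ for all $U\in\mathcal U$. Use \eqref{eq:rho} and \eqref{eq:bruijn} to bound $\mathcal I_j(\widehat U)$ from below and $\mathcal I_j(\bar U)$ from above. The near-minimality of $\widehat U$ then gives
\begin{equation}\label{eq:basic}
\sum_jw_j\E\int(\rho\,\mathsf e^{\widehat U})_{t_j}\le\frac Cn+C\sum_jw_j\E\Bigl[\int(\rho\,\mathsf e^{\bar U})_{t_j}+\int_{t_j}^T\!\!\int\rho\,\mathsf e^{\bar U}\Bigr].
\end{equation}

\textbf{The deterministic competitor.} Since $\E f_t=p_t$, we have $\E\,\mathsf e_t^{\bar U}=\E\Phi(f_t,p_t)+\Phi(p_t,q_t^{\bar U})$. For $t_J\le t\le T$, the last term has integral at most $CT/n^2$, by \eqref{eq:klw} and Lemma~\ref{lem:approx}. For the other term,
\begin{equation}\label{eq:var}
\E\int\rho\,\Phi(f_t,p_t)\le\frac{\mathcal V(t)}n,\qquad\mathcal V(t):=\int\rho(t,x)\frac{\operatorname{Var}\mathsf k_t(X^{(1)},x)}{p_t(x)}\dd x .
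\end{equation}
Thus the right side of \eqref{eq:basic} is at most $Cn^{-1}(1+\sum_jw_jv_j)$, where $v_j=\mathcal V(t_j)+\int_{t_j}^T\mathcal V$.

\textbf{Variance.} The ratio in \eqref{eq:var} is at most $\sup\{\mathsf k_t(y,x):y\in\operatorname{supp}p^\star\}$. In case (E), bound this by $\sigma_t^{-d}$ and use $\int\rho\le C(1+t)^2$. In case (M), cover the support by $C\sigma_t^{-k}$ balls of radius $\sigma_t$; the supremum over each ball has integral at most $C$. In both cases $\mathcal V(t)\le C(1+t)^2\sigma_t^{-k}$. As $\sigma_{t_j}\asymp1\wedge h_j$,
\[
v_j\le C(1\wedge h_j)^{-k}+CT^3 .
\]
If $d\ge3$, then $\sum_jw_j\le C4^{-\epsilon j_n}\le CT^{-3}$, so $\sum_jw_jv_j\le C$.

If $d\le2$, the term $T^3$ can be dropped, with the same conclusion. Indeed, for $t\ge1$ the map $y\mapsto\mathsf k_t(y,x)$ is $Ce^{-t}$-Lipschitz, so its variance is at most $Ce^{-2t}$. By \eqref{eq:jensen}, the ratio in \eqref{eq:var} is at most $Ce^{-t}$ on $\{|x|^2\le t\}$. It is bounded elsewhere, and $\int_{|x|^2>t}\rho\le Ct^{2+(d-9)/2}$. Hence $\mathcal V(t)\le Ct^{-3/2}$ for $t\ge1$.

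\textbf{Conclusion.} We have shown that $\sum_jw_j\E\int\rho(t_j,\cdot)(f_{t_j}^{1/2}-(q^{\widehat U}_{t_j})^{1/2})^2\le C/n$. By \eqref{eq:var} and Proposition~\ref{prop:stab}(i), we may replace $f_{t_j}$ by $P_{t_j}p^\star$ and $q_{t_j}^{\widehat U}$ by $P_{t_j}\widehat q$. Finally, $P_{t_j}\mu$ is the image of $G_{h_j}\mu$ under $x\mapsto e^{-t_j}x$, and $e^{t_j}\ge1\vee h_j$. Change variables and use \eqref{eq:rho}.
\end{proof}

\section{From smoothed accuracy to estimation rates}\label{sec:unsmooth}

Write $\nu=\widehat q-p^\star$. Proposition~\ref{prop:oracle} and the Cauchy--Schwarz inequality give, for $|j|\le J$ and any function $g$,
\begin{equation}\label{eq:CS}
\E H_j\le\frac C{\sqrt{nw_j}},\qquad
\int|g|\,|G_{h_j}\nu|\le H_j\Bigl(2\int g^2\Bigl\langle\frac x{1\vee h_j}\Bigr\rangle^{\lambda}G_{h_j}(\widehat q+p^\star)\Bigr)^{1/2}.
\end{equation}
We will also use the balance $h_{j_n}^\beta\asymp n^{-1/2}h_{j_n}^{-k/2}$.

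\subsection{Densities on $\R^d$}

Two estimates are deferred to Appendices~\ref{app:large} and~\ref{app:plane}.

\begin{lemma}[Large scales]\label{lem:large}
In case (E), $\E\KR{G_1\nu}\le Cr_n$.
\end{lemma}

\begin{lemma}[Square function in the plane]\label{lem:plane}
In case (E) with $d=2$, let $S$ be a fixed polynomial with $S(1)=0$. Then
$\KR{\sum_{j=1}^{j_n}S(G_{h_j})G_{h_j}\nu}\le C(\sum_{j=1}^{j_n}h_j^2H_j^2)^{1/2}$.
\end{lemma}

\begin{proposition}\label{prop:E}
In case (E), $\E\KR\nu\le Cr_n$. If $\kappa>\kappa_0$, then also $\E\|\nu\|_1\le Cn^{-\beta/(2\beta+d)}$.
\end{proposition}

\begin{proof}
For $j\ge0$ let $N_j=\int\jp x^a|G_{h_j}\nu|$. Since $2a+\lambda=\kappa$, \eqref{eq:CS} gives $N_j\le CH_j$ for $j\le J$. Therefore
\begin{equation}\label{eq:N}
\E N_j\le Cn^{-1/2}2^{jd/2+\epsilon|j-j_n|}.
\end{equation}
This also holds for $j>J$, because $N_j\le C$ and $2^{jd/2}\ge\sqrt n$.

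\textbf{Decomposition.} Let $m=\lceil\beta\rceil$, and define
\[
Q_j=I-(I-G_{h_j})^{m+1},\qquad D_j=G_{h_j}(I-G_{h_j})^m .
\]
We have $G_{h_{j-1}}=G_{h_j}^4$, and $(1-z^4)^{m+1}-(1-z)^{m+1}$ is divisible by $z(1-z)^{m+1}$. So $Q_j-Q_{j-1}=S_0(G_{h_j})(I-G_{h_j})D_j$ for a fixed polynomial $S_0$. Likewise $Q_0$ is a fixed polynomial in $G_1$ without constant term. Moreover $Q_j\nu\to\nu$ in both norms, and $\|(I-G_h)\phi\|_\infty\le Ch$ for $1$-Lipschitz $\phi$. With $B_j=\|D_j\nu\|_1$, it follows that
\begin{equation}\label{eq:LP}
\|\nu\|_1\le CN_0+C\sum_{j\ge1}B_j,\qquad\KR\nu\le C\KR{G_1\nu}+C\sum_{j\ge1}h_jB_j .
\end{equation}
The operator $(I-G_h)^m$ is an average of $m$-fold differences with steps $hZ_1,\dots,hZ_m$. As $\nu\in\mathcal H^\beta_C$, this gives $\|D_j\nu\|_\infty\le Ch_j^\beta$. The same operator is bounded on $L^1(\jp x^a\mathrm dx)$, uniformly in $h\le1$. Hence
\begin{equation}\label{eq:B}
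B_j\le CN_j\qquad\text{and}\qquad B_j\le C\bigl(R^dh_j^\beta+R^{-a}N_j\bigr)\quad\text{for every }R\ge1 .
\end{equation}

\textbf{Scales $j>j_n$.} Suppose $\kappa>\kappa_\iota$. By \eqref{eq:eps} there is $\theta>0$ with $\theta d<\beta+\iota$ and $\theta a>d/2-\iota+\epsilon$. For $j=j_n+i$ take $R=2^{\theta i}$ in \eqref{eq:B}. Then
\begin{equation}\label{eq:fine}
\sum_{j>j_n}h_j^\iota\,\E B_j\le Ch_{j_n}^{\beta+\iota}\sum_{i\ge1}\bigl(2^{i(\theta d-\beta-\iota)}+2^{i(d/2-\iota+\epsilon-\theta a)}\bigr)\le Ch_{j_n}^{\beta+\iota}.
\end{equation}

\textbf{Scales $j\le j_n$.} If $\iota=0$ or $d\ge3$, then $d/2-\iota>\epsilon$, and \eqref{eq:N} gives $\sum_{j=0}^{j_n}h_j^\iota\E N_j\le Ch_{j_n}^{\beta+\iota}$. Together with \eqref{eq:LP}--\eqref{eq:fine} and Lemma~\ref{lem:large}, this proves the $L^1$ bound, and the transport bound for $d\ge3$.

For $d\le2$ and $\iota=1$, the bound \eqref{eq:fine} is at most $Cn^{-1/2}$. If $d=1$, the inequality $\pi_j\ge4^{-\epsilon j}$ gives $h_j\E N_j\le Cn^{-1/2}2^{-j(1/2-\epsilon)}$ for $j\le j_n$, which is summable. If $d=2$, apply Lemma~\ref{lem:plane} to the block $\sum_{j=1}^{j_n}(Q_j-Q_{j-1})\nu$. Since $w_j\ge h_j^2/J$, Proposition~\ref{prop:oracle} bounds its expected norm by $C\sqrt{J/n}$.
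\end{proof}

\subsection{Densities on submanifolds}

The model $\mathcal M_K^{\beta,k}$ is not a ball of a linear space, so the preceding decomposition does not apply. We use instead the following inequality, proved in Appendix~\ref{app:manifold}. The two measures may live on different manifolds, and their densities may vanish.

\begin{lemma}[Inverse inequality]\label{lem:inverse}
For $\mu,\mu'\in\mathcal M_K^{\beta,k}$ and $0<h\le1$,
\[
\W_1(\mu,\mu')\le\KR{G_h(\mu-\mu')}+Ch\|G_h(\mu-\mu')\|_1+Ch^{\beta+1}.
\]
\end{lemma}

\begin{proposition}\label{prop:M}
In case (M), $\E\KR\nu\le Cn^{-(\beta+1)/(2\beta+k)}$.
\end{proposition}

\begin{proof}
Let $h=h_{j_n}$, and pick $\mu\in\mathcal M_K^{\beta,k}$ with $\W_1(\mu,\widehat q)\le1/n$. Both $\KR{G_h(\mu-\widehat q)}$ and $h\|G_h(\mu-\widehat q)\|_1$ are at most $C/n$. By Lemma~\ref{lem:inverse},
\[
\KR\nu\le\KR{G_h\nu}+Ch\|G_h\nu\|_1+Ch^{\beta+1}+C/n .
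\]
From \eqref{eq:CS} with $\lambda=0$ we get $\|G_{h_j}\nu\|_1\le2H_j$ and $\KR{G_1\nu}\le\int|x||G_1\nu|\le CH_0$. Since $G_{h_j}-G_{h_{j-1}}=(I-G_{h_j}^3)G_{h_j}$, telescoping gives $\KR{G_h\nu}\le C\sum_{j=0}^{j_n}h_jH_j$. Finally, as $k/2-1>\epsilon$,
\[
\sum_{j=0}^{j_n}h_j\E H_j\le Cn^{-1/2}\sum_{j=0}^{j_n}2^{j(k/2-1)+\epsilon(j_n-j)}\le Ch^{\beta+1}.\qedhere
\]
\end{proof}

\section{Minimax rates and outlook}\label{sec:final}
\subsection{Optimality up to constants}

\begin{maintheorem}[Upper bound on $\R^d$]\label{thm:A}
Let $d\ge1$, $\beta>0$, $K\ge1$ and $\kappa>\kappa_1$. For every bounded measurable schedule $b$, the estimator of Section~\ref{sec:estimator} satisfies
\[
\sup_{p^\star\in\mathcal P_K^{\beta,\kappa}}\E\,\W_1(p^\star,\widehat p)\le Cr_n .
\]
If $\kappa>\kappa_0$, it also satisfies $\sup_{p^\star}\E\|p^\star-\widehat p\|_1\le Cn^{-\beta/(2\beta+d)}$. The constant does not depend on $b$ or $\mathcal N$.
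\end{maintheorem}

\begin{maintheorem}[Upper bound on unknown submanifolds]\label{thm:B}
Let $3\le k\le d$, $\beta>0$ and $K\ge1$. With the same uniformity,
\[
\sup_{p^\star\in\mathcal M_K^{\beta,k}}\E\,\W_1(p^\star,\widehat p)\le Cn^{-\frac{\beta+1}{2\beta+k}} .
\]
\end{maintheorem}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
By Proposition~\ref{prop:stab}(ii), $\widehat p$ is within $C/n$ of $\widehat q$ in both distances. Apply Propositions~\ref{prop:E} and~\ref{prop:M}.
\end{proof}

\begin{maintheorem}[Lower bounds]\label{thm:C}
Let $\beta>0$, $\kappa\ge1$, and let $K$ be large enough in terms of $d,\beta,\kappa$.
\begin{enumerate}
\item[(i)] The minimax risk over $\mathcal P_K^{\beta,\kappa}$ is at least $cr_n$ in $\W_1$, and at least $cn^{-\beta/(2\beta+d)}$ in $L^1$. Over $\mathcal M_K^{\beta,k}$ it is at least $cn^{-(\beta+1)/(2\beta+k)}$ in $\W_1$.
\item[(ii)] If $d\ge3$ and $\kappa<\kappa_\iota$, the minimax risk over $\mathcal P^{\beta,\kappa}_K$, in $L^1$ for $\iota=0$ and in $\W_1$ for $\iota=1$, is at least $c\,n^{c}\,n^{-(\beta+\iota)/(2\beta+d)}$.
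\end{enumerate}
\end{maintheorem}

Appendix~\ref{app:lower} contains the proof. Knowledge of the parameters can be removed by the selection rule of Yatracos \cite{Yat}.

\begin{corollary}[Adaptation]
Let $d\ge3$. There is an SGM, built without knowing $\beta,\kappa,K,k$ or which case holds, that satisfies the $\W_1$ bounds of Theorems~\ref{thm:A} and~\ref{thm:B}.
\end{corollary}

\begin{proof}
Fix $b$ and let $\mathcal N$ contain all networks. On half of the sample, train one estimator for each case, each $k$, and each admissible choice of $\beta,\kappa,K,K',\epsilon$ in $\{i/J:1\le i\le J^2\}$, discarding empty classes. This gives $\widehat p_1,\dots,\widehat p_M$ with $M\le CJ^{10}$. The constants in our proofs are uniform under small changes of the parameters that preserve $\lceil\beta\rceil$. Lowering $\beta$ by at most $1/J$ changes the rate by a bounded factor. Hence, for large $n$, some $\widehat p_l$ has the desired rate.

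For each pair of candidates, choose a $1$-Lipschitz function attaining their $\W_1$ distance, and let $\|\cdot\|_*$ be the seminorm given by these test functions. Select $\hat l$ minimizing $\|\widehat p_l-\mu'\|_*$, where $\mu'$ is the empirical measure of the other half. For every $l$, $\W_1(\widehat p_{\hat l},\widehat p_l)\le2\|\widehat p_l-\mu'\|_*$. So $\W_1(\widehat p_{\hat l},p^\star)\le3\W_1(\widehat p_l,p^\star)+2\|\mu'-p^\star\|_*$. The last term has mean at most $CM/\sqrt n$, which is negligible since $k\ge3$.
\end{proof}

\subsection{Perspectives}

The authors of \cite{SAL} conjectured a regularity property of the score as a route to the manifold case. Theorem~\ref{thm:B} reaches the statistical conclusion by another route and does not settle that conjecture. We also leave open the endpoints $\kappa=\kappa_\iota$, the best moment condition for $d\le2$, and manifolds of dimension at most two. For practice, the main question is whether the two constraints in \eqref{eq:class} can be replaced by penalties evaluated on simulated points.

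{\small
\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}
\bibitem{AKT} M. Ajtai, J. Koml\'os, G. Tusn\'ady. On optimal matchings. \emph{Combinatorica} 4, 1984.
\bibitem{AST} L. Ambrosio, F. Stra, D. Trevisan. A PDE approach to a 2-dimensional matching problem. \emph{Probab. Theory Related Fields} 173, 2019.
\bibitem{ADR} I. Azangulov, G. Deligiannidis, J. Rousseau. Convergence of diffusion models under the manifold hypothesis in high-dimensions. arXiv:2409.18804.
\bibitem{Bonis} T. Bonis, T. M. Pham Ngoc, V. C. Tran. Optimal score function estimation via derivative constraints. arXiv:2606.19084.
\bibitem{Cai} C. Cai, G. Li. Minimax optimality of the probability flow ODE for diffusion models. arXiv:2503.09583.
\bibitem{CBB} S. Chakraborty, Q. Berthet, P. L. Bartlett. Generalization properties of score-matching diffusion models for intrinsically low-dimensional data. arXiv:2603.03700.
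\bibitem{DLM} T. De Ryck, S. Lanthaler, S. Mishra. On the approximation of functions by tanh neural networks. \emph{Neural Networks} 143, 2021.
\bibitem{Dev} T. Deveney, J. Stanczuk, L. M. Kreusser, C. Budd, C.-B. Sch\"onlieb. Closing the ODE-SDE gap in score-based diffusion models through the Fokker--Planck equation. arXiv:2311.15996.
\bibitem{Divol} V. Divol. Measure estimation on manifolds: an optimal transport approach. \emph{Probab. Theory Related Fields} 183, 2022.
\bibitem{Dou} Z. Dou, S. Kotekal, Z. Xu, H. H. Zhou. From optimal score matching to optimal sampling. arXiv:2409.07032.
\bibitem{Fu} G. Fu, T. Suzuki, W. S. Lee, A. Nitanda. Intrinsic Wasserstein rates for score-based generative models on smooth manifolds. arXiv:2605.15822.
\bibitem{Hyv} A. Hyv\"arinen. Some extensions of score matching. \emph{Comput. Statist. Data Anal.} 51, 2007.
\bibitem{KG} D. P. Kingma, R. Gao. Understanding diffusion objectives as the ELBO with simple data augmentation. \emph{NeurIPS}, 2023.
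\bibitem{Lai} C.-H. Lai, Y. Takida, N. Murata, T. Uesaka, Y. Mitsufuji, S. Ermon. FP-Diffusion: improving score-based diffusion models by enforcing the underlying score Fokker--Planck equation. \emph{ICML}, 2023.
\bibitem{Ana} \emph{Local analyticity and optimal statistical rates for diffusion models.} arXiv:2612.10145.
\bibitem{Lyu} S. Lyu. Interpretation and generalization of score matching. \emph{UAI}, 2009.
\bibitem{Miy} B. Miyatake. Approximation families and the statistical efficiency of denoising score matching. arXiv:2610.36205.
\bibitem{Nem} A. Nemirovski. Topics in non-parametric statistics. \emph{Lecture Notes in Math.} 1738, 2000.
\bibitem{NWB} J. Niles-Weed, Q. Berthet. Minimax estimation of smooth densities in Wasserstein distance. \emph{Ann. Statist.} 50, 2022.
\bibitem{Oko} K. Oko, S. Akiyama, T. Suzuki. Diffusion models are minimax optimal distribution estimators. \emph{ICML}, 2023.
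\bibitem{Ste} A. St\'ephanovitch. Integral probability metrics on submanifolds: interpolation inequalities and optimal inference. arXiv:2406.01268.
\bibitem{SAL} A. St\'ephanovitch, E. Aamari, C. Levrard. Generalization bounds for score-based generative models: a synthetic proof. arXiv:2507.04794.
\bibitem{TY} R. Tang, Y. Yang. Adaptivity of diffusion models to manifold structures. \emph{AISTATS}, 2024.
\bibitem{Vincent} P. Vincent. A connection between score matching and denoising autoencoders. \emph{Neural Comput.} 23, 2011.
\bibitem{Yat} Y. G. Yatracos. Rates of convergence of minimum distance estimators and Kolmogorov's entropy. \emph{Ann. Statist.} 13, 1985.
\bibitem{Zhang} K. Zhang, H. Yin, F. Liang, J. Liu. Minimax optimality of score-based diffusion models: beyond the density lower bound assumptions. \emph{ICML}, 2024.
\end{thebibliography}}

\appendix
\section{Details for the upper bounds}

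\subsection{Proof of Proposition~\ref{prop:stab}}\label{app:stab}

(i) The bounded smooth function $v=e^U$ solves $\partial_tv=Lv+v\,\mathcal RU$. By the Feynman--Kac formula, $v(t,x)$ is within a factor $e^{\pm t/n^2}$ of $\E[v(0,X_t)\mid X_0=x]$. By reversibility, this expectation equals $P_tq_0(x)/\varphi(x)$.

(ii) Let $\mathsf K$ be the Markov kernel from $\widehat X_0$ to $\widehat X_T$, and suppose first that $b$ is continuous. The generator $\mathcal A_t$ of \eqref{eq:sampler} satisfies
\[
\mathcal A_t^*q_{T-t}=-\operatorname{div}(xq_{T-t})-(1+b_t^2)\Delta q_{T-t}+b_t^2\Delta q_{T-t}=-L^*q_{T-t}.
\]
Take $0\le\phi\in\mathcal C_c^\infty$ and put $u(t,x)=\E[\phi(\widehat X_T)\mid\widehat X_t=x]$. The drift has bounded spatial derivatives of all positive orders. So $u$ has bounded spatial derivatives and solves $\partial_tu+\mathcal A_tu=0$. Therefore
\[
\frac{\mathrm d}{\mathrm dt}\int u(t,\cdot)\,q_{T-t}=-\int u(t,\cdot)\,(q\,\mathcal RU)_{T-t}.
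\]
By Gr\"onwall's lemma, $\int\phi\dd(q_T\mathsf K)$ is within a factor $e^{\pm T/n^2}$ of $\int\phi\,q_0$. This extends to bounded measurable $b$: approximate $b$ in $L^2$ by uniformly bounded continuous schedules, so that $\widehat X_T$ converges in $L^2$. Together with (i), we find that $\tilde q=(P_Tq_0)\mathsf K$ satisfies $|\log(\tilde q/q_0)|\le2T/n^2$.

By \eqref{eq:jensen}, $\chi^2(\varphi\,|\,P_Tq_0)=\int\varphi^2/P_Tq_0-1\le Ce^{-T}=Cn^{-2}$. Since $p=\varphi\mathsf K$, data processing gives $\chi^2(p\,|\,\tilde q)\le Cn^{-2}$. By Cauchy--Schwarz, $\int\jp x|p-\tilde q|\le C/n$. Also $\int\jp x|\tilde q-q_0|\le CT/n^2$. \qed

\subsection{Proof of Lemma~\ref{lem:approx}}\label{app:approx}

We use the following consequence of \cite[Theorem~5.1]{DLM}. On a fixed box, every function in the unit ball of $W^{m,\infty}$ is within $\delta$ in $W^{m-1,\infty}$ of a $\tanh$ network with two hidden layers of width at most $C\delta^{-C}$. We take $m=\lceil\beta\rceil+3$.

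\textbf{An exact solution that is constant at infinity.}
Let $\eta=n^{-5}$, and let $\zeta$ be smooth with $\mathbf 1_{\B(0,1)}\le\zeta\le\mathbf 1_{\B(0,2)}$. Let $\mu_0$ be the probability measure proportional to $\zeta(\eta\,\cdot)p^\star$, and put $\mu=(1-\eta)P_\eta\mu_0+\eta\varphi$. The third moment of $p^\star$ is bounded, and $\W_2^2(\alpha,\alpha')\le2\int|x|^2\dd|\alpha-\alpha'|$. Hence $\W_2^2(\mu,p^\star)\le C\eta$. In case (E) we also have $\mu\in\mathcal P^{\beta,\kappa}_{C}$.

Let $v=P_t\mu/\varphi$ and $U^\star=\log v$, so that $\mathcal RU^\star=0$. With $\vartheta=e^{-t-\eta}$,
\[
v=\eta+(1-\eta)\int e^{\ell}\,\mu_0(\mathrm dy),\qquad\ell=-\frac d2\log(1-\vartheta^2)+\frac{|y|^2}2-\frac{|\vartheta x-y|^2}{2(1-\vartheta^2)} .
\]
For $t\le T$, the quantities $|y|$, $1/\vartheta$ and $1/(1-\vartheta^2)$ are at most $n^C$. Thus $|U^\star|\le n^C$, and there is $R=n^C$ such that $\ell\le-|x|$ when $|x|\ge R$. The derivatives of $\ell$ in $(t,x)$ of order at most $m$ are bounded by $n^C\jp x^2$. Hence, for $1\le|\alpha|\le m$,
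\begin{equation}\label{eq:decay}
|\partial^\alpha U^\star|\le n^C\jp x^{2m}\frac{v-\eta}v\le n^{C'}e^{-|x|/R}.
\end{equation}
Here we bounded $(v-\eta)/v$ by $1$ for $|x|\le R$, and by $e^{-|x|}/\eta$ otherwise.

\textbf{Compactification.}
Use as first hidden layer $z_0=\tanh(t/T)$ and $z_i=\tanh(x_i/(2mR))$. The $l$-th derivative of $x_i$ in $z_i$ is at most $CR(1-z_i^2)^{-l}\le CRe^{l|x|/(mR)}$. By \eqref{eq:decay}, $U^\star$ has $W^{m,\infty}$ norm at most $n^C$ as a function of $z\in(0,\tanh1)\times(-1,1)^d$. Approximate it within $\delta$ by two further layers of width $(n/\delta)^C$, and call the result $\bar U$.

The error $E=\bar U-U^\star$ and its $(t,x)$-derivatives of order at most $m-1$ are bounded by $C\delta$ on $[0,T]\times\R^d$. So is $x\cdot\nabla E$, because $u\tanh'(u)$ is bounded. Shift the output bias by $O(\delta)$ so that $q_0^{\bar U}=\mu e^{E(0,\cdot)}$ has mass one. Then
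\[
|\mathcal R\bar U|\le C\delta(1+\|\nabla U^\star\|_\infty),\qquad\W_2^2(q_0^{\bar U},\mu)\le C\delta,
\]
and $q_0^{\bar U}\in\mathcal P^{\beta,\kappa}_{K'}$ in case (E). A small enough negative power of $n$ for $\delta$ completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:large}}\label{app:large}

Let $\phi$ be $1$-Lipschitz with $\phi(0)=0$. For $0\le i\le J$ put $R_i=2^{i(1+\epsilon)}$ and $\phi_i=\operatorname{sign}(\phi)(|\phi|-2R_i)_+$. Each $\phi_i$ is $1$-Lipschitz, vanishes on $\B(0,2R_i)$, and is within $2R_i$ of $\phi$. With $g_i=\phi_i-G_{2^i}^3\phi_{i+1}$, telescoping gives
\[
\int\phi\,G_1\nu=\int(\phi-\phi_0)G_1\nu+\sum_{i=0}^{J-1}\int g_i\,G_{2^i}\nu+\int\phi_J\,G_{2^J}\nu .
\]
Let $Y_i=X+2^iZ$, where $X$ has law $p^\star$ or $\widehat q$. Use $|Y_i|\le2\max(|X|,2^i|Z|)$, the moment bound on $X$, and the Gaussian tail beyond $2^{\epsilon i}/2$. For $0\le l\le\kappa$ this gives
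\begin{equation}\label{eq:tail}
\E\bigl[|2^{-i}Y_i|^l\,\mathbf 1_{|Y_i|\ge R_i}\bigr]\le C2^{-i\kappa}.
\end{equation}
With $l=1$, the last term of the decomposition is at most $C/n$. The first is at most $CH_0$ by \eqref{eq:CS}.

Next, $|g_i|\le CR_i$ everywhere, and $|g_i|\le\E(\sqrt3\,2^i|Z|-R_i)_+\le C2^{-i}$ on $\B(0,R_i)$. By \eqref{eq:CS}, \eqref{eq:tail} with $l=\lambda$, and $\kappa>3$,
\[
\Bigl|\int g_i\,G_{2^i}\nu\Bigr|\le CH_{-i}\bigl(4^{-i}+R_i^22^{-i\kappa}\bigr)^{1/2}\le C2^{-i(1/2-\epsilon)}H_{-i}.
\]
These bounds do not depend on $\phi$. Finally, $\E H_{-i}\le C(n\pi_{-i})^{-1/2}\le Cr_n2^{\epsilon i}$. For $d\le2$ this follows from $\pi_{-i}\ge4^{-\epsilon i}$, and for $d\ge3$ from $r_n\asymp n^{-1/2}2^{j_n(d/2-1)}$. The resulting series converges since $\epsilon<1/4$. \qed

\subsection{Proof of Lemma~\ref{lem:plane}}\label{app:plane}

Let $p\in\{p^\star,\widehat q\}$ and $u=p(x)$. Then $p\ge u/2$ on a ball of radius $cu^{1/(\beta\wedge1)}\le1$ about $x$. So $u^{1+2/(\beta\wedge1)}\jp x^\kappa\le C$, and $p\le C\jp x^{-12}$ by the choice of $\kappa_1$. The same bound holds for $G_hp$ when $h\le1$.

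For $1$-Lipschitz $\phi$ put $g_j=S(G_{h_j})\phi$. By \eqref{eq:CS},
\[
\sum_{j=1}^{j_n}\Bigl|\int g_jG_{h_j}\nu\Bigr|\le C\Bigl(\sum_{j=1}^{j_n}h_j^2H_j^2\Bigr)^{1/2}\Bigl(\sum_{j\ge1}h_j^{-2}\int g_j^2\jp x^{-3}\Bigr)^{1/2}.
\]
As $\jp x^{-3}$ is integrable, it suffices to show $\sum_jh_j^{-2}\int_{\B(y,1)}g_j^2\le C$ for all $y$. Write $\phi=\phi(y)+\phi_1+\phi_2$, where $\phi_1,\phi_2$ are $C$-Lipschitz, $\phi_1$ is supported in $\B(y,3)$, and $\phi_2$ vanishes on $\B(y,2)$. The constant contributes nothing, and $|S(G_{h_j})\phi_2|\le Ch_j^2$ on $\B(y,1)$. For $\phi_1$, use Plancherel's theorem, $\|\nabla\phi_1\|_2\le C$, and
\[
\sum_jh_j^{-2}\bigl|S(e^{-h_j^2|\xi|^2/2})\bigr|^2\le C\sum_jh_j^{-2}\bigl(1\wedge h_j^4|\xi|^4\bigr)\le C|\xi|^2 .
\]
This proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:inverse}}\label{app:manifold}

Since $\W_1(\mu,\mu')\le2K$, we may assume that $h$ is below a small constant. Let $\mathcal Z$ be a maximal $h$-separated subset of the union of the two supports, so $|\mathcal Z|\le Ch^{-k}$. For $z\in\mathcal Z$, let $\tilde\mu,\tilde\mu'$ be the images of $h^{-k}\mu,h^{-k}\mu'$ under $x\mapsto(x-z)/h$. With $m=\lceil\beta\rceil$ and $\omega(x)=e^{-|x|^2/4}$, put
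\[
\delta_z=h^\beta+\max_{|\alpha|\le m^2+m+2}\Bigl|\int x^\alpha\omega\dd(\tilde\mu-\tilde\mu')\Bigr| .
\]
We claim that
\begin{equation}\label{eq:claim}
\Bigl|\int\phi\dd(\tilde\mu-\tilde\mu')\Bigr|\le C\delta_z\quad\text{for all $1$-Lipschitz $\phi$ vanishing outside }\B(0,2).
\end{equation}

\textbf{The claim implies the lemma.}
The function $x^\alpha\omega$ is a linear combination of derivatives of $\omega$, and $\omega$ is proportional to $\varphi*\varphi$. So $x^\alpha\omega=\varphi*\psi_\alpha$ for a Schwartz function $\psi_\alpha$. Since $\sum_z|\psi_\alpha((x-z)/h)|\le C$,
\[
\sum_{z\in\mathcal Z}h^k\delta_z\le Ch^\beta+C\|G_h(\mu-\mu')\|_1 .
\]
Now write a $1$-Lipschitz function as $\phi=G_h\phi+h\psi$, where $|\psi|\le C$ and $\psi$ is $2/h$-Lipschitz. Split $\psi$ on the supports by a $C/h$-Lipschitz partition of unity subordinate to the balls $\B(z,2h)$. Then \eqref{eq:claim} gives $|\int\psi\dd(\mu-\mu')|\le C\sum_zh^k\delta_z$, and the lemma follows.

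\textbf{Polynomial models.}
Fix $z$, write $\delta=\delta_z$, and assume by symmetry that $z\in\operatorname{supp}\mu$, with chart $(\mathsf T,g,f)$. Let $\Pi$ be the orthogonal projection onto $\mathsf T$. For a polynomial, $\|\cdot\|$ denotes the supremum on the unit ball. Let $\bar g$ and $F$ be the Taylor polynomials at $0$ of $g(hu)/h$ and $f(hu)$, of degrees $m$ and $m-1$. The remainders are $O(h^\beta|u|^{\beta+1})$ and $O(h^\beta|u|^\beta)$. Also $\|\bar g\|\le Ch$ and $\|F\|\le C$. Put $\Gamma(u)=u+\bar g(u)$.

Call $\phi$ a \emph{test function} if it is Lipschitz and $|\phi|+|\nabla\phi|\le C\jp x^{-N}$, where $N$ is a large constant depending on $d$ and $\beta$. For test functions,
\begin{equation}\label{eq:jet}
\int\phi\dd\tilde\mu=\int_{\mathsf T}\phi(\Gamma)F+O(h^\beta)=\int_{\mathsf T}\phi(\Gamma)|F|+O(h^\beta).
\end{equation}
Indeed, the region outside the chart contributes $O(h^{N-k})$. The Taylor errors are integrable because $|\phi|+|\nabla\phi|\le C\jp u^{-N}$ on $u+\mathsf T^\perp$. The second equality holds because $f\ge0$, so that $|F|$ is at least as close to $f(h\,\cdot)$ as $F$ is.

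For polynomials $A_1$ (possibly vector-valued) and $A_2$ of bounded degree,
\begin{equation}\label{eq:equiv}
\int_{\mathsf T}|A_1|^2|A_2|\,\omega(\Gamma)\ge c\|A_1\|^2\|A_2\| .
\end{equation}
This follows from $\omega(\Gamma)\ge c$ on the unit ball and compactness of the set $\{\|A_1\|=\|A_2\|=1\}$.

\textbf{Distant supports.}
By \eqref{eq:equiv}, we can fix a constant $D\ge3$ such that $\int(D^2-|\Gamma|^2)\omega(\Gamma)|F|\ge\|F\|$. Suppose that $\tilde\mu'(\B(0,D))=0$. The function $(D^2-|x|^2)\omega$ has nonpositive $\tilde\mu'$-integral, so \eqref{eq:jet} gives $\|F\|\le C\delta$. Then \eqref{eq:claim} follows from \eqref{eq:jet}.

\textbf{Nearby supports: normal displacement.}
Otherwise, choose $z'\in\operatorname{supp}\mu'$ with $|z-z'|\le Dh$, and let $\mathsf T'$ be its subspace. Call the charts \emph{aligned} if $|v-\Pi v|\le|v|/2$ for all $v\in\mathsf T'$. In that case, the inverse function theorem and a change of variables express $\mu'$, on a ball of constant radius about $z'$, as a graph over $\mathsf T$. The new graph and density have norms at most $C$ in $\mathcal H^{\beta+1}$ and $\mathcal H^\beta$. We then use this chart and set $\mathsf T'=\mathsf T$.

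In either case let $\Pi'$ be the projection onto $\mathsf T'$. Taylor expansion at $z'$, followed by a bounded translation of the variable, gives polynomials $\Gamma',F'$ on $\mathsf T'$, of degrees at most $m$ and $m-1$ and of bounded norm, with $\Pi'\Gamma'(u)=u$. They satisfy the analogues of \eqref{eq:jet} and \eqref{eq:equiv} for $\tilde\mu'$.

Put $\mathsf n(x)=x-\Gamma(\Pi x)$ and $E=\mathsf n\circ\Gamma'$. If $E\ne0$, consider
\[
\phi(x)=\frac{\mathsf n(x)\cdot E(\Pi'x)}{\|E\|}\,\omega(x).
\]
This is $\omega$ times a polynomial of degree at most $m^2+m$ with bounded coefficients. Moreover $\phi(\Gamma)=0$ and $\phi(\Gamma')=|E|^2\omega(\Gamma')/\|E\|$. So \eqref{eq:jet} and \eqref{eq:equiv} give
\begin{equation}\label{eq:normal}
\|E\|\,\|F'\|\le C\delta ,
\end{equation}
which is also true if $E=0$.

\textbf{Charts not aligned.}
On the unit ball, $E(u)-E(0)=u-\Pi u+O(h)$. Hence $\|E\|\ge1/8$ for small $h$, and \eqref{eq:normal} gives $\|F'\|\le C\delta$. Testing with $\omega$ then gives $\|F\|\le C\delta$. Now \eqref{eq:claim} follows from \eqref{eq:jet}.

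\textbf{Aligned charts.}
Here $E=\Gamma'-\Gamma$ takes values in $\mathsf T^\perp$, so $|\phi(\Gamma')-\phi(\Gamma)|\le C\jp u^{-N}|E(u)|$ for every test function. By \eqref{eq:jet} and \eqref{eq:normal},
\[
\int\phi\dd(\tilde\mu-\tilde\mu')=\int_{\mathsf T}\phi(\Gamma)(F-F')+O(\delta).
\]
If $F\ne F'$, take $\phi(x)=(F-F')(\Pi x)\,\omega(x)/\|F-F'\|$. Then \eqref{eq:equiv} gives $\|F-F'\|\le C\delta$, and the same display proves \eqref{eq:claim}. \qed

\section{Proof of Theorem~\ref{thm:C}}\label{app:lower}

We use Assouad's construction. For $d=2$ we combine it with a multiscale test function and a Lipschitz truncation, as in the lower bounds for random matchings \cite{AKT,AST}.

\textbf{The family.}
Let $\psi$ be a compactly supported orthonormal wavelet of class $\mathcal C^{\lceil\beta\rceil+1}(\R)$. For $R\ge1$, let $(\psi_i)_{i\in\Lambda_j}$ be those functions $2^{jd/2}\prod_{s=1}^d\psi(2^jx_s-l_s)$, $l\in\mathbb Z^d$, that are supported in $[0,R]^d$. They have integral zero and are orthonormal across all levels. For $j$ at least a constant $j_0$, we have $|\Lambda_j|\asymp(2^jR)^d$.

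Fix a smooth compactly supported density $g_0$ that is positive on $[0,1]^d$. Put $u=R^{-\kappa-d}$, and choose $h=2^{-j_1}\asymp(u/n)^{1/(2\beta+d)}$. We take $R=1$, or $R$ equal to a small power of $n$, so that $h^\beta\le u$. For $I\subset\bigcup_{j_0\le j\le j_1}\Lambda_j$ and $\xi\in\{\pm1\}^I$ define
\[
p_0=(1-R^{-\kappa})g_0+u\,g_0(\cdot/R),\qquad p_\xi=p_0+c_0\sqrt{u/n}\sum_{i\in I}\xi_i\psi_i .
\]
The perturbation has H\"older norm at most $Cc_0$ and supremum at most $Cc_0h^\beta$, while $p_0\ge cu$ on $[0,R]^d$. For small $c_0$ we thus have $p_0/2\le p_\xi\le2p_0$, and $p_\xi\in\mathcal P_K^{\beta,\kappa}$ for $K$ large. Two members that differ in one sign have $\chi^2$ divergence at most $Cc_0^2/n$. Their $n$-fold products are therefore within $1/2$ in total variation.

Draw $\xi$ uniformly, and then the sample from $p_\xi$. Let $\xi'$ be a conditionally independent copy of $\xi$ given the sample. Each $\xi_i'$ is a randomized test for $\xi_i$, so $\mathbb P(\xi_i'\ne\xi_i)\ge1/4$. For $F_\xi=\sum_i\gamma_i\xi_i\psi_i$ with $\gamma_i\ge0$, orthonormality gives
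\begin{equation}\label{eq:assouad}
\E\int F_\xi\,(p_\xi-p_{\xi'})\ge c\sqrt{u/n}\sum_{i\in I}\gamma_i .
\end{equation}
By the triangle inequality, the minimax risk in any metric is at least half the expected distance between $p_\xi$ and $p_{\xi'}$.

\textbf{One level.}
Take $I=\Lambda_{j_1}$ and $\gamma_i=h^{d/2+\iota}$. Then $F_\xi$ is bounded by $C$ if $\iota=0$, and $C$-Lipschitz if $\iota=1$. With $\alpha=(\beta+\iota)/(2\beta+d)$, \eqref{eq:assouad} bounds the risk below by
\[
cR^dh^{\beta+\iota}\asymp R^{\,d-(\kappa+d)\alpha}\,n^{-\alpha}.
\]
For $d\ge3$, the exponent of $R$ is positive exactly when $\kappa<\kappa_\iota$. This proves (ii).

From now on $R=1$. The same display gives the $L^1$ bound in (i), and the $\W_1$ bound for $d\ge3$. Placing the $k$-dimensional family on $\R^k\times\{0\}$ gives the manifold bound. For $d=1$, take $I=\Lambda_{j_0}$ and $\gamma_i=1$ to get $cn^{-1/2}$.

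\textbf{The plane.}
Let $d=2$. Use all $\ell=j_1-j_0+1\asymp\log n$ levels, with $\gamma_i=4^{-j}$ on $\Lambda_j$. The right side of \eqref{eq:assouad} is then at least $c\ell/\sqrt n$. At each point of the unit square, $\nabla F_\xi$ is a sum of $O(\ell)$ bounded terms with independent signs. Hence $\E\|\nabla F_\xi\|_4^4\le C\ell^2$.

For $i\in\Lambda_j$, the function $\psi_i$ has a compactly supported primitive in $x_1$, of $L^2$ norm $C2^{-j}$. So $p_\xi-p_0=\partial_1V_\xi$, with $V_\xi$ compactly supported and $\E\|V_\xi\|_2^2\le C\ell/n$.

For $M>0$, let $\mathcal B$ be the set where the Hardy--Littlewood maximal function $\mathsf m$ of $|\nabla F_\xi|$ exceeds $M$. The maximal inequality gives $|\mathcal B|\le CM^{-4}\|\nabla F_\xi\|_4^4$. The classical bound $|F_\xi(x)-F_\xi(y)|\le C|x-y|(\mathsf m(x)+\mathsf m(y))$ shows that $F_\xi$ is $CM$-Lipschitz off $\mathcal B$. Let $\tilde F$ be a $CM$-Lipschitz extension to $\R^2$. The two gradients agree almost everywhere off $\mathcal B$, so
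\[
\|\nabla(F_\xi-\tilde F)\|_2^2\le2|\mathcal B|^{1/2}\|\nabla F_\xi\|_4^2+CM^2|\mathcal B|\le CM^{-2}\|\nabla F_\xi\|_4^4 .
\]
Integration by parts gives
\[
\int F_\xi(p_\xi-p_{\xi'})\le CM\,\W_1(p_\xi,p_{\xi'})+CM^{-1}\|\nabla F_\xi\|_4^2\,\|V_\xi-V_{\xi'}\|_2 .
\]
Taking expectations and using Cauchy--Schwarz,
\[
c\,\frac\ell{\sqrt n}\le CM\,\E\W_1(p_\xi,p_{\xi'})+C\,\frac\ell M\sqrt{\frac\ell n}.
\]
With $M$ a large constant multiple of $\sqrt\ell$, we obtain $\E\W_1(p_\xi,p_{\xi'})\ge c\sqrt{\ell/n}\ge c'\sqrt{\log n/n}$. \qed

\end{document}
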